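\documentclass[12pt]{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\gm}{\mathbb{G}_m}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}

\title{Canonical $p$-dimensions of arbitrary reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a formula for the canonical $p$-dimension of every connected
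reductive group, split or not, over any field and at any prime $p$.
It involves the degrees of the relations among characteristic classes
modulo numerical equivalence. As applications, we show that the
canonical dimension of a $p$-anisotropic group is its dimension, we
find the canonical dimension of $\SO(q)$ for all quadratic forms $q$
in characteristic not $2$, and we compute the canonical $p$-dimensions
of all forms of the exceptional groups for odd $p$.
\end{abstract}

Canonical dimension, which goes back to Berhuy and Reichstein
\cite{BR}, counts the parameters needed to trivialize a torsor.
Let $E$ be a torsor over a field $L$. An extension $K/L$ \emph{splits}
$E$ if $E(K)\neq\emptyset$. For a prime $p$, the number $\cd_p(E)$ is
the least $d$ such that every splitting field $K$ has a finite
extension $K'$ of degree prime to $p$ containing a splitting field of
transcendence degree at most $d$ over $L$. Requiring $K'=K$ gives
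$\cd(E)$. For a group $G$ over a field $F$, the numbers $\cd_p(G)$ and
$\cd(G)$ are the maxima over all $G$-torsors over all extensions of
$F$ (see \cite{Me}). Thus $\cd_p(G)\le\cd(G)\le\dim G$.

For split $G$, Karpenko and Merkurjev \cite{KM} expressed $\cd_p(G)$
through the image of the characteristic map in the Chow ring of the
complete flag variety. Zainoulline \cite{Za} turned this into a
formula in the degrees studied by Kac \cite{Kc} and obtained the
values for the split exceptional groups. Both papers depend on a Borel
subgroup and a cell decomposition. For non-split groups we know only
of special cases. L\"otscher \cite{Lo} gave a lower bound for tori,
Karpenko \cite{Ka} treated norm tori, and Karpenko and Merkurjev
\cite{KM2} studied compactifications of $\SL_1(D)$ for $D$ of prime
degree. For quasi-split groups, the related Chow rings modulo norms
are studied in \cite{GZ} and \cite{AG}.

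Our aim is to remove the splitting hypothesis altogether. We replace
the flag variety by the quotient of $G$ by a maximal split solvable
subgroup. In general this variety is neither complete nor cellular.
But its boundary has no points of degree prime to $p$, so it still has
intersection numbers modulo $p$. The idea of discarding anisotropic
cycles is that of Vishik's isotropic Chow groups \cite{Vi}. The role
of the cell decomposition is taken by Lemma~\ref{socle} below.

\medskip

We fix a prime $p$ and write $\Ch=\CH/p$. A field is
\emph{$p$-special} if the degrees of its finite extensions are powers
of $p$. Every field $F$ has a $p$-special closure $F_p$, which is a
union of extensions of degree prime to $p$ \cite[\S101.B]{EKM}. It
embeds in the $p$-special closure of any extension of $F$, whence
$\cd_p(G)=\cd_p(G_{F_p})$. So until Corollary~\ref{anis} we assume
that \emph{$F$ is $p$-special}. Then $F$ is infinite, and every
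non-rational closed point has degree divisible by $p$.

Let $G$ be a connected reductive group over $F$. Let $S$ be a maximal
split torus, $M$ its centralizer, and $P=MU$ a minimal parabolic
subgroup with unipotent radical $U$. Put
$$
n=\dim S,\quad N=\dim U,\quad B=SU,\quad Y=G/B,\quad
\nu=\dim Y=\dim G-N-n .
$$
The group $H=M/S$ is anisotropic. The group $B$ is split solvable, so
a $G$-torsor $E$ has a point over a field if and only if $E/B$ has
one.

The group $H$ has a smooth projective equivariant compactification
$H^c$. Indeed, take a smooth projective fan that refines the Weyl
chambers and is stable under the Weyl and Galois groups \cite{CHS}.
Form the toroidal embedding of the split form of $H$
(\cite[\S6.2]{BK}, \cite{Li}) and twist it. A rational point of
$H^c\setminus H$ would, by smoothness, give an element of
$H(F(\!(t)\!))$ outside $H(F[\![t]\!])$. But these two groups coincide
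for anisotropic $H$ (Bruhat--Tits--Rousseau, see \cite{Gu}). Since
$G\to G/P$ is Zariski locally trivial, we conclude that
$$
X=G\times^P H^c
$$
is a smooth projective $G$-equivariant compactification of $Y$
\emph{whose boundary has no rational points}. In particular, degrees
of zero-cycle classes on $Y$ and on $Y\times Y$ are well defined in
$\ff_p$. We extend $\deg$ by zero to classes of positive dimension.

For a smooth projective variety $Z$, let $\Num(Z)$ be the quotient of
$\Ch(Z)$ by the radical of the $\ff_p$-valued intersection pairing.
It is finite, because cycles modulo ordinary numerical equivalence
form a finitely generated group. It is functorial for correspondences.
We put $A=\Num(X)$. Cycles on the boundary vanish in $A$, so $A$ is
also the quotient of $\Ch(Y)$ by the radical of $(a,b)\mapsto\deg(ab)$.
In particular, it does not depend on $X$.

Let $R=\Sym^*(\hat S)\otimes\ff_p$, where $\hat S$ is the character
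group of $S$, and let $R^+$ be the ideal of elements of positive
degree. Characters of $B$ define line bundles on $Y$. This gives the
characteristic map $R\to\Ch(Y)$ and its composite
\begin{equation}
\phi\colon R\to A .
\end{equation}
We write $\phi$ for both maps, and $I$ for the kernel of the second.

\begin{thm}\label{main}
For every connected reductive group $G$ and every prime $p$, the ideal
$I$ is generated by a regular sequence of $n$ homogeneous polynomials.
If $d_1,\ldots,d_n$ are their degrees, then
$$
\cd_p(G)=\dim G-N-(d_1+d_2+\ldots+d_n).
$$
\end{thm}

The proof uses the equivariant Chow ring \cite{EG}
$$
\cc=\Ch_G(Y\times Y)=\Ch_B(Y)=\Ch_S(Y).
$$
The two projections define maps $\lambda,\rho\colon R=\Ch_G(Y)\to\cc$.
We view $\cc$ as an $R$-module through the first one, $\lambda$. This
is the usual module structure of $\Ch_S(Y)$. For $\gamma\in\cc$, let
$\bar\gamma\in\Ch(Y\times Y)$ be the underlying ordinary class. Let
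$\gamma_0\in\Ch(Y)$ be its restriction to $\{y_0\}\times Y$, where
$y_0$ is the base point. Then $\rho(f)_0=\phi(f)$, and the diagonal
$\Delta\in\cc^\nu$ has $\Delta_0=[y_0]$.

For every $S$-variety $Z$, the exact sequence of a $\gm$-bundle gives
\begin{equation}\label{forget}
\Ch_S(Z)/R^+\Ch_S(Z)=\Ch(Z).
\end{equation}
Hence $\gamma\mapsto\gamma_0$ is surjective with kernel $R^+\cc$.

\begin{lem}\label{socle}
Let $a\in\Ch^{\nu-j}(Y)$ be such that $\phi(R^+)\,a=0$ in $A$. Then for
all $b\in\Ch^j(Y)$ and $\gamma\in\cc^\nu$,
$$
\deg\big(\bar\gamma\cdot(a\times b)\big)=\deg(\gamma_0)\cdot\deg(ab).
$$
\end{lem}

\begin{proof}
Denote the left side by $\ell(\gamma)$. For $f\in R^+$, the class
$\phi(f)a\times 1$ is the pull-back of a numerically trivial class, so
it is numerically trivial. Hence $\ell$ vanishes on $R^+\cc$, and
$\ell(\gamma)$ depends only on the zero-cycle class $\gamma_0$.

Let $T$ be a copy of $Y$ with the trivial action. By \eqref{forget},
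the diagonal of $T\times Y$ lifts to a class
$$
\xi\in\Ch^\nu_S(T\times Y)=\Ch^\nu_G(T\times Y\times Y).
$$
Extend $\bar\xi\cdot(1\times a\times b)$ to $T\times X\times X$ and push
it forward to $T$. The result has codimension $0$, so it is $c\,[T]$
for some $c\in\ff_p$.

For a closed point $y\in T$, restrict $\xi$ to
$\{y\}\times Y\times Y$ and push it forward to $Y\times Y$. This gives
$\gamma\in\cc^\nu$ with $\gamma_0=[y]$ and $\ell(\gamma)=c\deg y$.
Therefore $\ell(\gamma)=c\deg(\gamma_0)$ for all $\gamma$. Taking
$\gamma=\Delta$ shows that $c=\deg(ab)$.
\end{proof}

\begin{lem}\label{regular}
The ideal $I$ is generated by a regular sequence of $n$ homogeneous
polynomials.
\end{lem}

\begin{proof}
Put $X_k=X\times^S(\mathbb{A}^k\setminus 0)^n$. This is a Zariski
locally trivial bundle over $(\pp^{k-1})^n$ with fibre $X$. Its
boundary part has no rational points. Put
$R_k=\Ch((\pp^{k-1})^n)=R/(x_1^k,\ldots,x_n^k)$, where the $x_i$ are a
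basis of $\hat S$.

\emph{Step 1: integration.}
For $\gamma\in\cc$, extend $\gamma$ to $\Ch_G(Y\times X)=\Ch_S(X)$ and
push it forward to $\Ch_G(Y)=R$. Call the result $\int\gamma$. Its
coefficients are degrees of zero-cycles on the $X_k$, so they do not
depend on the extension. The map $\int$ is $R$-linear of degree $-\nu$.
The projection formula gives
\begin{equation}\label{proj}
\deg\big(\phi(\textstyle\int\gamma)\cdot b\big)
=\deg\big(\bar\gamma\cdot(b\times1)\big)
\qquad\text{for } b\in\Ch(Y).
\end{equation}
For $b=[y_0]$, this says that the constant term of $\int\gamma$ is
$\deg\gamma_0$.

Let $\cc'$ be the quotient of $\cc$ by the radical of the form
$(\gamma,\gamma')\mapsto\int\gamma\gamma'$. It is a graded ring, and
$\gamma\mapsto\gamma_0$ induces a surjection $\cc'\to A$.

\emph{Step 2: the $R$-module $\cc'$ is free, the form on it is perfect,
and $\cc'/R^+\cc'=A$.}
Choose homogeneous $\beta_1,\ldots,\beta_s\in\cc$ lifting a basis of
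$A$. The determinant of $(\int\beta_i\beta_j)$ is homogeneous and has
a nonzero constant term. So this matrix is invertible over $R$, and
$\cc$ is the direct sum of the free module on the $\beta_i$ and its
orthogonal complement. We must show that every $\gamma$ in the
complement lies in the radical.

The bundle $X_k$ is trivial over each of the $k^n$ cells of
$(\pp^{k-1})^n$. Hence its motive is a sum of $k^n$ shifts of the
motive of $X$ \cite[Thm.~66.2]{EKM}, and $\dim\Num(X_k)=k^ns$. The
products of the $\beta_i$ with the monomial basis of $R_k$ have a
nondegenerate intersection matrix, so they are a basis of $\Num(X_k)$.
Since $\gamma$ is orthogonal to this basis, it vanishes in $\Num(X_k)$.
Thus $\int\gamma\gamma'$ vanishes in $R_k$ for all $\gamma'$ and all
$k$, as required.

\emph{Step 3: $\rho(I)\subset I\cc'$.}
Let $f\in I$. By Step 2, the coordinates of $\rho(f)$ have the form
$\int\gamma\rho(f)$ with $\gamma\in\cc$. By \eqref{proj},
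$$
\deg\big(\phi(\textstyle\int\gamma\rho(f))\cdot b\big)
=\deg\big(\bar\gamma\cdot(b\times\phi(f))\big)=0
$$
for all $b$, because $\phi(f)$ is numerically trivial. So the
coordinates lie in $I$.

\emph{Step 4: $I/I^2$ is free over $R/I$.}
Let $f_1,\ldots,f_r$ be a minimal set of homogeneous generators of $I$.
Every relation among them has its coefficients in $R^+$. By Step 3,
$$
\rho(f_i)=\sum_j c_{ij}\lambda(f_j)
$$
with homogeneous $c_{ij}\in\cc'$. Restriction to the diagonal,
$\gamma\mapsto\int\gamma\Delta$, is a graded ring homomorphism
$\cc'\to R$ that is left inverse to both $\lambda$ and $\rho$. Applying
it, we see that $(c_{ij})$ is the identity matrix modulo elements of
positive degree. So the image of this matrix over $A$ is invertible.

Suppose that $\sum g_if_i=0$ in $R$, and put
$u_j=\sum_i\rho(g_i)c_{ij}$. Then $\sum_j\lambda(f_j)u_j=0$. Each
coordinate of this equation in the free module $\cc'$ is a relation
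among the $f_j$. Hence $u_j\in R^+\cc'$, that is,
$\sum_i\phi(g_i)c_{ij}=0$ in $A$. It follows that all $g_i$ lie in $I$.
Thus the $f_i$ are a basis of $I/I^2$.

By the theorem of Ferrand and Vasconcelos \cite{Va}, an ideal of a
regular local ring whose conormal module is free is generated by a
regular sequence. We apply this at $R^+$. Since $R/I$ is finite, $r=n$
and $f_1,\ldots,f_n$ is a regular sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $Q=A/\phi(R^+)A$. Let $\tau$ be the top degree of $Q$ and $\delta$
the top degree of $R/I$. By Lemma~\ref{regular}, $\delta=\sum(d_i-1)$.
So it suffices to prove
\begin{equation}\label{chain}
\tau\;\le\;\cd_p(G)\;\le\;\nu-\delta\;\le\;\tau .
\end{equation}
The last inequality holds because $A^\nu\neq0$ and $A$ is generated
over $R/I$ by elements of degree at most $\tau$.

Embed $G$ in $V=\GL_m$ and put $W=V/G$. Let $E$ be the generic fibre of
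$V\to W$, a $G$-torsor over $L=F(W)$. The field $K=L(E)=F(V)$ is purely
transcendental over $F$. Extension to $K$ therefore changes neither
Chow groups nor degrees. Over $K$, the variety $Y_E=E/B$ is identified
with $Y_K$. Since $V$ is open in a representation of $G$, homotopy
invariance and localization show that
$$
\cc\to\Ch(Y_E\times Y_E)
$$
is surjective. Followed by extension to $K$, this map is
$\gamma\mapsto\bar\gamma$.

\emph{The first inequality.}
Let $d=\cd_p(E)$. The field $L(Y_E)$ splits $E$. So it has a finite
extension $K'$ of degree prime to $p$ with a morphism
$\Spec K'\to Y_E$ whose image has closure $Z$ of dimension at most $d$.
We obtain a closed subvariety $\Gamma\subset Y_E\times Z$ that is
generically finite of degree prime to $p$ over the first factor. Lift
$[\Gamma]$ to $\gamma\in\cc^\nu$. Then $\bar\gamma=[\Gamma_K]$ and
$\deg\gamma_0\neq0$.

Let $j>d$, and let $a$ and $b$ be as in Lemma~\ref{socle}. Pass to
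closures in $X_K\times X_K$. The push-forward of
$[\Gamma_K]\cdot(a\times1)$ to the second factor is a $j$-dimensional
class supported on the closure of $Z_K$, so it is zero. Hence
$\deg(\bar\gamma\cdot(a\times b))=0$, and the lemma gives $\deg(ab)=0$.
As $b$ is arbitrary, $a=0$ in $A$. But the subspace of $A^{\nu-j}$
killed by $\phi(R^+)$ is dual to $Q^j$. Thus $Q^j=0$ for $j>d$, that
is, $\tau\le d$.

\emph{The second inequality.}
Choose $f\in R^\delta$ and $b\in\Ch(Y)$ with $\deg(\phi(f)b)\neq0$. The
element $f\in\Ch_G(Y)$ defines a cycle class on $Y_E$. Some prime
component $Z$ of a representing cycle has $\deg([Z_K]\cdot b)\neq0$.
Then $\dim Z=\nu-\delta$, and $Z_K$ has a closed point of degree prime
to $p$.

Let $\mathcal Z$ be the closure of $Z$ in $V/B$. The closed point
spreads out to a dense open $V'\subset V$, a finite flat morphism
$V''\to V'$ of degree prime to $p$, and a morphism $V''\to\mathcal Z$
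over $W$. Choose a dense open $W'\subset W$, contained in the image of
$V'$, over which the fibres of $\mathcal Z$ have dimension at most
$\nu-\delta$.

Let $E'$ be any $G$-torsor over any extension $L'$ of $F$. By
versality, it is the fibre of $V$ over some $w\in W'(L')$. Let $K'$
split $E'$. Since reductive groups are unirational, $E'$ has a
$K'$-point in $V'$. This point lifts to $V''$ over an extension of
degree prime to $p$. Over that extension we get a point of
$\mathcal Z_w\subset E'/B$. The residue field of its image splits $E'$
and has transcendence degree at most $\nu-\delta$ over $L'$.
\end{proof}

\begin{rem}
For split $G$ we have $A=\Ch(G/B)$ and $\dim G=2N+n$, and
Theorem~\ref{main} becomes the formula of \cite{Za}, with no
restriction on $p$. Step 4 above is modelled on Chevalley's argument
for reflection groups and on Kac's approach \cite{Kc}, with equivariant
correspondences in place of Demazure operators.
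\end{rem}

The other description of $\cd_p(G)$ in \cite{Za}, by the Chow ring of
the group itself, extends as well. Since $G\to Y$ is a $B$-torsor, we
have $\Ch(G)=\Ch(Y)/\phi(R^+)\Ch(Y)$.

\begin{thm}\label{group}
Let $Q^*(G)$ be the quotient of $\Ch^*(G)$ by the pull-backs of
numerically trivial classes on $Y$. Then
$$
\cd_p(G)=\max\{i\mid Q^i(G)\neq0\}.
$$
\end{thm}

\begin{proof}
The ring $Q^*(G)$ is $A/\phi(R^+)A$, and all terms of \eqref{chain} are
equal.
\end{proof}

From now on $F$ is an arbitrary field. We call $G$
\emph{$p$-anisotropic} if $G_{F_p}$ contains no copy of $\gm$.

\begin{cor}\label{anis}
A connected reductive group $G$ satisfies $\cd_p(G)=\dim G$ if and only
if it is $p$-anisotropic. In that case also $\cd(G)=\dim G$.
\end{cor}

\begin{proof}
In Theorem~\ref{main}, the number $N+\sum d_i$ vanishes exactly when
$n=0$.
\end{proof}

For example, $\cd(G)=\dim G$ for every compact connected real group,
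for every anisotropic torus split by a Galois extension of prime power
degree, and for $\SL_1(D)$ with $D$ a division algebra of prime power
degree.

\begin{cor}
For connected reductive groups,
$\cd_p(G\times G')=\cd_p(G)+\cd_p(G')$.
\end{cor}

\begin{proof}
The variety attached to $G\times G'$ is $Y\times Y'$. A class
$a\times a'$ on it is numerically nontrivial if and only if both $a$
and $a'$ are. Applying this to monomials in characters shows that
$\delta$ is additive.
\end{proof}

Next let $\operatorname{char}F\neq2$. Let $D$ be a division algebra
with an involution, and suppose that $F$ is the fixed field in its
centre. Let $h$ be a nondegenerate hermitian or skew-hermitian form
over $D$, other than an alternating form over $F$. Denote its rank by
$r$ and its Witt index by $w$.

\begin{cor}\label{herm}
Assume that the index of $D$ and the number $w$ do not change under
extensions of odd degree. Let $G$ be the connected isometry group of
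$h$. Then $\cd(G)$ and $\cd_2(G)$ both equal the dimension of the
isometry group of a form of the same type and of rank $r-w$. In
particular, for every nondegenerate quadratic form $q$,
$$
\cd(\SO(q))=\cd_2(\SO(q))=\binom{r-w}{2}.
$$
\end{cor}

\begin{proof}
For quadratic forms the assumption holds by Springer's theorem. Let
$h_0$ be the anisotropic part of $h$, and let $\Lambda$ be a maximal
totally isotropic subspace. Let $J\subset G$ be the subgroup that
preserves $\Lambda$ and acts trivially on $\Lambda^\perp/\Lambda$. It
is an extension of $\GL_w(D)$ by a split unipotent group, so its
torsors over fields are trivial. Hence $\cd(G)\le\dim G/J$.

Over $F'=F(t_1,\ldots,t_w)$, write $h=h_0\perp h'\perp-h'$, where
$h'=\langle t_1c,\ldots,t_wc\rangle$ for a form $\langle c\rangle$ of
rank one and $\Lambda$ is the diagonal of $h'\perp-h'$. In an extension
of $F'$ of odd degree, the $(t_1,\ldots,t_w)$-adic valuation has a
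prolongation with odd ramification index and odd residue degree. The
residue forms of $h_1=h_0\perp h'$ remain anisotropic there, and hence
so does $h_1$. Thus the connected isometry group $G_1$ of $h_1$ is
$2$-anisotropic.

An element of $G_1\cap J$ preserves $\Lambda$, so it is the identity on
$h'$, and then also on $h_0$. Moreover $\dim G_1=\dim G/J$. Indeed, both
equal $w(r-2w)\dim_FD$ plus the dimensions of the isometry groups of
$h_0$ and $h'$. So $G_1$ is open in $G/J$.

Let $E_1$ be a $G_1$-torsor and $E$ the induced $G$-torsor. Then $E_1$
is open in $E/J$, which is unirational over every field that splits
$E$. So $E_1$ and $E$ have the same splitting fields. By
Corollary~\ref{anis}, $\cd_2(G)\ge\cd_2(G_1)=\dim G/J$.
\end{proof}

\begin{cor}
Let $q$ be a nondegenerate quadratic form of dimension $r\ge3$ and Witt
index $w$, in characteristic not $2$. Put $m=r-w$, and let $2^k$ be the
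least power of $2$ with $2^k\ge m$. Then
$$
\cd_2(\Spin(q))=
\begin{cases}
\binom m2 & \text{if } w=0,\\[2pt]
\binom m2-2^k+1 & \text{if } w>0.
\end{cases}
$$
\end{cor}

\begin{proof}
The first case is Corollary~\ref{anis}. Let $w>0$, so that the spinor
norm of $q$ is surjective over every field. A $\Spin(q)$-torsor with
associated form $q'$ is then trivial exactly when $q'\perp-q_{an}$ is
hyperbolic. This form has dimension $2m$ and trivial discriminant and
Clifford invariant. So $\cd_2(\Spin(q))$ is at most the value for the
split group $\Spin_{2m}$, which is $\binom m2-2^k+1$ by \cite{KM}.

Conversely, write $q=q_1\perp q_2$ over $F'$ as in the previous proof,
with $q_1$ anisotropic of dimension $m$. Let $G'$ be the even Clifford
group of $q_1$. A $G'$-torsor gives a form $q_1'$, and it is trivial
exactly when $q_1'\simeq q_1$. The form $q_1'\perp q_2$ comes from a
$\Spin(q)$-torsor with the same splitting fields. Hence
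$\cd_2(\Spin(q))\ge\cd_2(G')$.

For $G'$ we have $n=1$, $N=0$ and $Y=\SO(q_1)$. This variety is open in
a component of the maximal orthogonal Grassmannian of the split form
$q_1\perp-q_1$. There $\Ch^1$ is generated by a class $e_1$ with
$e_1^{2^k}=0$ \cite[\S86]{EKM}. So $d_1\le2^k$, and Theorem~\ref{main}
gives $\cd_2(G')\ge\binom m2+1-2^k$.
\end{proof}

Finally, let $p$ be odd and let $G$ be absolutely simple of exceptional
type, including trialitarian $D_4$. If $G_{F_p}$ is split, then
$\cd_p(G)$ is known from \cite{Za}. If it is anisotropic, then
$\cd_p(G)=\dim G$. By the list of Tits $p$-indices \cite{DG}, in all
other cases $p=3$ and $G_{F_p}$ appears in the following table.

\begin{cor}\label{exc}
For every isogeny type, the degrees and the canonical $3$-dimensions
are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
type over $F_3$ & anisotropic kernel & $N$ & $d_i$ & $\cd_3$\\ \hline
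${}^3D_4$ & none (quasi-split) & $12$ & $2,\ 6$ & $8$\\
$E_6$ & $A_2\times A_2$ & $30$ & $2,\ 18$ & $28$\\
$E_7$ & $E_6$ & $27$ & $54$ & $52$\\
$E_8$ & $E_6$ & $84$ & $2,\ 54$ & $108$
\end{tabular}
\end{center}
\end{cor}

\begin{proof}
We may assume that $F$ is $3$-special. For $E_7$ there is one positive
relative root $\alpha$, of multiplicity $m=27$, and $R=\ff_3[\alpha]$.
In the other cases the relative root system is $G_2$. Its short simple
root $\alpha$ has multiplicity $m=3$, $9$ or $27$ respectively, its
long simple root $\beta$ has multiplicity $1$, and
$R=\ff_3[\alpha,\beta]$.

\emph{Elements of $I$.}
The motive of $G/P$ is a sum of shifts of the motives of the components
of the $S$-fixed locus \cite{Br}. The components with a rational point
are isolated points, indexed by the relative Weyl group. So
$\Num(G/P)$ lives in the dimensions of the relative Bruhat cells. These
are $0$ and $m$ for $E_7$, and otherwise
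$$
0,\ 1,\ m,\ m+1,\ m+2,\ 2m+1,\ 2m+2,\ 2m+3,\ 3m+2,\ 3m+3 .
$$
In particular, $\Num^2(G/P)=\Num^{2m}(G/P)=0$.

The root spaces of $\alpha$ and $\beta$ are representations of $M$, so
they define vector bundles on $G/P$. Their top Chern classes pull back
to $\phi(\alpha^m)$ and $\phi(\beta)$. Hence $\alpha^{2m}\in I$ and,
in relative rank two, $\beta^2\in I$.

\emph{The Levi subgroup of $\alpha$.}
Let $G_\alpha\supset M$ be the Levi subgroup with relative roots
$\pm\alpha$, and let $Y_\alpha$ and $I_\alpha$ be its variety and
ideal. We claim that $\alpha^{2m-1}\notin I_\alpha$.

The variety $Z=G_\alpha/(P\cap G_\alpha)$ has dimension $m$. It is a
form of $(\pp^1)^3$, of $\mathrm{Gr}(3,6)$ or of the Freudenthal
variety, so its Euler characteristic is $8$, $20$ or $56$. As above,
$\Num^i(Z)=0$ for $0<i<m$. Let $\zeta$ be the hyperplane class of the
projective tangent bundle $\pp(T_Z)$. Then $\deg\zeta^{2m-1}$ is the top
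Segre number of $T_Z$, and in $\ff_3$ we get
$$
\deg\zeta^{2m-1}=\pm\deg c_m(T_Z)\neq0 .
$$

The tangent space of $Z$ at the base point is a cubic Jordan division
algebra $\mathcal J$: a cubic field, a division algebra of degree $3$,
or an Albert algebra. The group $B\cap G_\alpha$ acts on it by the
character $-\alpha$. There is a morphism $\mathcal J^\times\to M$
sending $x$ to an element that acts as the quadratic operator $U_x$
(see \cite{Ls}). The line through $1\in\mathcal J$ gives a
$G_\alpha$-morphism $\pi\colon Y_\alpha\to\pp(T_Z)$ with
$\pi^*\zeta=\pm\phi(\alpha)$.

Over the big cell of $Z$, the map $\pi$ is the product of the identity
and the orbit map $H\to\pp(\mathcal J)$. Now $U_x(1)=x^2$. The squaring
map of $\pp(\mathcal J)$ is dominant of degree a power of $2$, as one
sees in the \'etale subalgebra generated by a generic element. So there
is a closed subvariety $\Sigma\subset Y_\alpha$ that is generically
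finite of degree prime to $3$ over $\pp(T_Z)$. Represent
$\zeta^{2m-1}$ by a zero-cycle in an open set over which $\Sigma$ is
finite and flat. We obtain
$\deg(\phi(\alpha)^{2m-1}\cdot[\Sigma])\neq0$, which proves the claim.
For $E_7$ this gives $d_1=54$.

\emph{Relative rank two.}
Restriction to $Y_\alpha$ shows that $I\subset I_\alpha$. Since
$\Num^1(Z)=0$, we have $\beta\in I_\alpha$, and so
$I_\alpha=(\beta,\alpha^{2m})$.

On the other hand, $\beta\notin I$. Indeed, its line bundle has degree
$\pm2$ on the Schubert curve of $G/P$, and $\Num(G/P)\to A$ is injective
because $X\to G/P$ has a rational section. Thus $I$ contains no nonzero
linear form. One of its two generators lies outside $(\beta)$, so it
has degree at least $2m$. Together with
$(\beta^2,\alpha^{2m})\subset I$, this forces $(d_1,d_2)=(2,2m)$.

The last column now follows from Theorem~\ref{main}.
\end{proof}

\begin{rem}
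For odd $p$, this determines $\cd_p$ for all absolutely simple simply
connected groups. Indeed, over $F_p$ a classical one is either split,
with $\cd_p=0$, or equal to $\SL_m(D)$ for a division algebra $D$.
Torsors under $\SL_m(D)$ and under $\SL_1(D)$ are both classified by
scalars modulo reduced norms, so $\cd_p=\dim D-1$ by
Corollary~\ref{anis}.

For $p=2$, Theorems~\ref{main} and \ref{group} apply to all groups, but
we have not computed the degrees in every case. In particular, we have
not done so for the isotropic non-split exceptional groups. Nor do our
results determine the absolute canonical dimension of split groups such
as $\mathrm{PGL}_n$, $\Spin_n$ or $E_8$.
\end{rem}

\end{document}
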